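\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAone}{Theorem A.1}
\newtheorem*{thmAtwo}{Theorem A.2}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{setup}{Setup}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\ssl}{SL}
\DeclareMathOperator{\pssl}{(P)SL}
\DeclareMathOperator{\sol}{Sol}
\DeclareMathOperator{\emorph}{End}
\newcommand{\nta}{\mathrm{NTA}_2}
\newcommand{\lie}{\mathfrak{r}}

\begin{document}
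\title[Eliminating strongly embedded subgroups]{Eliminating strongly embedded subgroups via $\Sigma$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected group of finite Morley rank and odd type with a definable strongly embedded subgroup $M$ has Pr\"ufer $2$-rank $1$, provided that the involutions of $M$ commute or the $2$-elements of $M$ generate a solvable group. This eliminates the case left open by Burdges and Cherlin in their classification of the simple $L^*$-groups of Pr\"ufer $2$-rank at least $3$ with restricted $2$-toral actions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.Intro}
Strong embedding comes from finite group theory, where Bender's theorem \cite{Ben71} is one of the foundations of the classification of the simple groups. It plays the same part in work on the Cherlin--Zilber conjecture, according to which an infinite simple group of finite Morley rank is algebraic. A counterexample that contains an involution must have \emph{odd type}, meaning that the connected component of a Sylow $2$-subgroup is a nontrivial $2$-torus $\mathbb{Z}(2^\infty)^r$; see \cite{ABC08} and \cite{BBC07}. The number $r$ is the \emph{Pr\"ufer $2$-rank}. Groups with finite Sylow $2$-subgroups have \emph{degenerate type}. Our references for the general theory are \cite{Poi87}, \cite{BN94}, and \cite{ABC08}.

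\begin{definition}
A proper definable subgroup $M$ of a group $G$ of finite Morley rank is \emph{strongly embedded} if $M$ contains an involution while $M\cap M^g$ contains none for $g\in G-M$.
\end{definition}

In odd type, one expects strong embedding to force Pr\"ufer $2$-rank $1$. For minimal connected simple groups this is a theorem of Burdges, Cherlin, and Jaligot \cite{BCJ07}; see also \cite{CJ04}, \cite{ABF13}, and \cite{DJ16}. Together with \cite{BBN08}, it is used in Burdges' proof \cite{Bur09} that a minimal counterexample to the Cherlin--Zilber conjecture has Pr\"ufer $2$-rank at most $2$.

That argument assumes that there are no infinite simple sections of degenerate type, and nobody knows how to exclude them. Burdges and Cherlin therefore developed a theory that allows for them. A group of odd type is an \emph{$L^*$-group} if each proper definable connected simple section is algebraic or of degenerate type. It satisfies $\nta$ if definable groups of automorphisms of its definable connected simple sections of degenerate type are again of degenerate type. In \cite{BC08} they reduce the uniqueness cases for simple $L^*$-groups of $2$-rank at least $3$ to strong embedding, and they dispose of it when there is no unipotent torsion. They point out that the analogue of \cite{BCJ07} is unknown and likely to be difficult. In \cite{BC22} they prove that a simple $L^*$-group satisfying $\nta$, of Pr\"ufer $2$-rank at least $3$, is algebraic \emph{or} has a strongly embedded subgroup. This leaves the following problem.

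\begin{problem}[cf.\ \cite{BC08,BC22}]
Show that a simple $L^*$-group of odd type that satisfies $\nta$ and has a strongly embedded subgroup has Pr\"ufer $2$-rank $1$.
\end{problem}

We solve it by way of a theorem that assumes neither simplicity nor any inductive hypothesis on $G$. A \emph{four-group} is an elementary abelian group of order $4$.

\begin{thmA}
Let $G$ be a connected group of finite Morley rank and odd type with a strongly embedded subgroup $M$. Assume that
\begin{enumerate}
\item the involutions of $M$ commute, or
\item the $2$-elements of $M$ generate a solvable subgroup.
\end{enumerate}
Then $G$ contains no four-group. In particular, $G$ has Pr\"ufer $2$-rank $1$.
\end{thmA}

The second hypothesis holds whenever $M$ is solvable, but it also allows $M$ to have simple sections without involutions. We obtain two corollaries.

\begin{corA}
Let $G$ be a simple $L^*$-group of odd type satisfying $\nta$.
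\begin{enumerate}
\item If $G$ has a strongly embedded subgroup, then its Pr\"ufer $2$-rank is $1$.
\item If $G$ has $2$-rank at least $3$, then $G=\langle C^\circ(e):1\ne e\in E\rangle$ for every four-group $E\le G$.
\end{enumerate}
\end{corA}

\begin{corB}
A simple $L^*$-group of odd type that satisfies $\nta$ and has Pr\"ufer $2$-rank at least $3$ is an algebraic group over an algebraically closed field.
\end{corB}

Corollary~B uses the preprint \cite{BC22}; everything else rests on published results. We do not know whether Corollary~A holds without $\nta$. By Theorem~A, a counterexample would require a $2$-torus acting nontrivially on a simple section of degenerate type.

We take the notion of a $\Sigma$-group from the work of Alt\i nel and Wiscons \cite{AW18} on generic multiple transitivity. They use the setwise stabilizers of tuples, their \emph{$\Sigma$-groups}, to locate the Weyl group. They reach contradictions by showing that these groups act faithfully on point stabilizers, and by building unipotent subgroups whose normalizers are too large. The action of $G$ on the cosets of $M$ need not be generically $2$-transitive. Nevertheless, \emph{every} pair of points is interchanged by an involution, so we can work with the $\Sigma$-groups of pairs. Our argument can then be iterated, because no pair has to be in general position.

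We reduce Theorem~A to what we call critical actions, and then divide into two cases along the lines of \cite{BCJ07}. If the involutions of $M$ commute, each $2$-point stabilizer turns out to be a copy of $M/M^\circ$ that is inverted in its $\Sigma$-group, and this conflicts with the behavior of generic elements. That is Theorem~A.1. In the other case we attach an abelian group $Z_x$ to each point $x$, in such a way that the involutions interchanging $x$ and $y$ act nontrivially on $C(Z_x)\cap C(Z_y)$. This makes the elements of $Z_x$ Engel elements of a simple group, and yields Theorem~A.2.

Section~\ref{sec.Examples} illustrates the hypotheses, and Section~\ref{sec.Background} states the results that we quote. Section~\ref{sec.Perm} sets up the permutation group and its $\Sigma$-groups. Theorems~A.1 and A.2 occupy Sections~\ref{sec.Aone} and~\ref{sec.Atwo}. The reduction to critical actions and the proofs of the corollaries are in Section~\ref{sec.A}.

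\section{Examples}\label{sec.Examples}
Let $k$ be an algebraically closed field. Strong embedding does occur in Pr\"ufer $2$-rank $1$, and neither hypothesis of Theorem~A implies the other.

\begin{example}
Suppose that $k$ has characteristic different from $2$. Then $\ssl_2(k)$ is strongly embedded in $k^2\rtimes\ssl_2(k)$, and it satisfies the first hypothesis only. If $k^\times$ acts on $k^2$ by scalars and $\ell$ is a line through $0$, then $\ell\rtimes k^\times$ is strongly embedded in $k^2\rtimes k^\times$, and it satisfies the second hypothesis only.
\end{example}

The restriction to odd type is necessary.

\begin{example}
In characteristic $2$, a Borel subgroup of $\ssl_2(k)$ is strongly embedded, satisfies both hypotheses, and contains four-groups.
\end{example}

\section{Tori, solvable groups, and fields}\label{sec.Background}
All groups and fields in this section have finite Morley rank. We write $d(A)$ for the definable hull of $A$. The Fitting subgroup $F(H)$ and the solvable radical $\sol(H)$ are definable, and respectively nilpotent and solvable \cite[Theorem~7.3]{BN94}. Zilber's indecomposability theorem will be used without comment to see that various subgroups are definable and connected.

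\subsection{Torsion and tori}
A \emph{decent torus} is a definable divisible abelian group that is the definable hull of its torsion.

\begin{fact}\label{fact.Lift}
Let $N$ be a definable normal subgroup of $H$.
\begin{enumerate}
\item Every $p$-element of $H/N$ is the image of a $p$-element of $H$ \cite[I,~Lemma~2.18]{ABC08}.
\item Sylow $2$-subgroups of $H$ map onto Sylow $2$-subgroups of $H/N$ \cite[Corollary~1.5.5]{Wag97}.
\item If $H$ is connected and contains an involution, then its Sylow $2$-subgroups are infinite \cite[Theorem~1]{BBC07}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{Che05}, \cite[Theorems~1 and~3]{BC09}}]\label{fact.Tori}
Let $H$ be connected.
\begin{enumerate}
\item The maximal decent tori of $H$ are conjugate, and so are the maximal $2$-tori.
\item If $S$ is a maximal decent torus, then the union of the conjugates of $C^\circ(S)$ is generic in $H$.
\item The definable hull of a generic element of $H$, taken in a saturated extension, contains a maximal decent torus.
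\item If $H$ has odd type, then each $2$-element of $H$ lies in a $2$-torus.
\end{enumerate}
\end{fact}

\subsection{Normal structure}

\begin{fact}[{\cite[Corollary~9.9, Theorems~6.8 and~6.9, Chapter~7]{BN94}}]\label{fact.Structure}
Let $H$ be connected.
\begin{enumerate}
\item If $H$ is solvable, then $H'$ is nilpotent.
\item If $H$ is nilpotent, then it is a central product of definable characteristic subgroups $B$ and $\Delta$, where $B$ is connected of bounded exponent and $\Delta$ is divisible. As an abstract group, $\Delta$ is the direct product of an abelian torsion group and a torsion-free group.
\item If $\sol(H)=1$, then the socle of $H$ has trivial centralizer and is a finite direct product of infinite definable simple normal subgroups.
\end{enumerate}
\end{fact}

An element $b$ of $H$ is a \emph{bounded left Engel element} if there is an $n$ such that $[g,b,\dots,b]=1$ for all $g\in H$, where $b$ occurs $n$ times. The next result holds in every group with the minimal condition on centralizers.

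\begin{fact}[\cite{Wag99}]\label{fact.Engel}
The bounded left Engel elements of $H$ lie in $F(H)$.
\end{fact}

\subsection{Linear groups}
An infinite definable group on which $H$ acts is \emph{$H$-minimal} if it has no proper infinite definable $H$-invariant subgroup.

\begin{fact}[{\cite[Theorems~9.1, 9.5, and~9.8]{BN94}, \cite{LW93}}]\label{fact.Linearize}
Let a nontrivial connected group $H$ act definably and faithfully on an $H$-minimal abelian group $A$.
\begin{enumerate}
\item If $A$ is torsion free, or if $H$ has an infinite definable abelian normal subgroup, then $A$ is definably a finite-dimensional vector space over a definable algebraically closed field, and $H$ acts linearly.
\item If $H$ is solvable, then it generates a definable algebraically closed field $k$ in $\emorph(A)$, and $A\cong k^+$. Each element of $k$ is a sum of boundedly many elements of $H$.
\end{enumerate}
\end{fact}

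\begin{fact}\label{fact.Fields}
Let $k$ be an infinite field.
\begin{enumerate}
\item In characteristic $0$, the group $k^+$ has no proper nontrivial definable subgroup \cite[Chapter~3]{Poi87}.
\item A definable connected subgroup of a finite product of multiplicative groups of fields of positive characteristic is a decent torus; see \cite{Wag01} and \cite[I,~Section~4]{ABC08}.
\item In positive characteristic, an infinite simple definable subgroup of $\gl_n(k)$ is isomorphic to an algebraic group \cite{Poi01}.
\end{enumerate}
\end{fact}

We need these facts in the following form.

\begin{lemma}\label{lem.Linear}
Let $k$ be an infinite field, and let $H\le\gl_n(k)$ be a definable connected group whose $2$-elements generate a solvable subgroup.
\begin{enumerate}
\item If $k$ has positive characteristic, then $H$ is solvable.
\item If $k$ has characteristic $0$ and $H$ is irreducible, then $H$ has no nontrivial unipotent element.
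\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{fact.Lift}, $H/\sol(H)$ has no involutions. The Zariski closure of $\sol(H)$ is solvable and normal in the Zariski closure of $H$, so it meets $H$ in $\sol(H)$. Hence $H/\sol(H)$ embeds definably in an affine algebraic group over $k$. In positive characteristic, a simple factor of its socle would be algebraic by Fact~\ref{fact.Fields}(3), and would contain an involution. Thus $H=\sol(H)$.

In characteristic $0$, a nontrivial unipotent element of $H$ lies in a closed subgroup isomorphic to $k^+$, and this subgroup is contained in $H$ by Fact~\ref{fact.Fields}(1). So the unipotent elements of $H$ generate a closed connected subgroup $U\trianglelefteq H$. By hypothesis $U$ contains no copy of $\pssl_2(k)$. It is therefore solvable, and hence unipotent. Its fixed space is nonzero and $H$-invariant, so $U=1$.
\end{proof}

\section{Permutation groups}\label{sec.Perm}

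\begin{setup}
Let $G$ be a connected group of finite Morley rank and odd type, acting on the set $X$ of right cosets of a strongly embedded subgroup. For $x\in X$, let $I_x$ be the set of involutions of $G_x$. Centralizers and normalizers are taken in $G$ unless otherwise indicated.
\end{setup}

Strong embedding says that $I_x$ is nonempty and that $G_{x,y}$ has no involutions for $x\ne y$. In particular, $C(s)\le G_x$ for $s\in I_x$.

\subsection{Fixed points}

\begin{lemma}\label{lem.Fixed}
The following hold.
\begin{enumerate}
\item Each involution of $G$ fixes exactly one point.
\item Each $2$-element of $G_x$ lies in a $2$-torus of $G_x$.
\item The elements that fix exactly one point $x$ and belong to $G_x^\circ$ form a generic subset of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Fact~\ref{fact.Tori}. A nontrivial $2$-element $a\in G_x$ lies in a $2$-torus. This torus centralizes the involution of $\langle a\rangle$, so it fixes $x$. Likewise, a maximal decent torus $S$ containing an element of $I_x$ satisfies $C^\circ(S)\le G_x^\circ$. Every involution lies in a conjugate of $S$, which gives the first point. Also, the union of the conjugates of $G_x^\circ$ is generic. Finally, the definable hull of a generic element contains an involution, so the definable set of elements with two fixed points is not generic.
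\end{proof}

We will contradict the last point by means of a standard rank computation.

\begin{lemma}\label{lem.Count}
Let $H\le G$ be definable, and let $A$ be a nonempty definable normal subset of $H$ with $\rk A=\rk H$. If each element of $G$ lies in $A^g$ for only finitely many cosets $Hg$, then $\bigcup_{g\in G}A^g$ is generic in $G$.
\end{lemma}
\begin{proof}
The set of pairs $(a,Hg)$ with $a\in A^g$ has rank $\rk G$, and its projection to the first coordinate has finite fibers.
\end{proof}

\subsection{The $\Sigma$-groups}

\begin{definition}
For distinct $x,y\in X$, let $\Sigma(x,y)$ be the setwise stabilizer of $\{x,y\}$, as in \cite{AW18}. Let $J_{x,y}$ be its set of involutions, each of which interchanges $x$ and $y$. When the pair is understood and $w\in J_{x,y}$, set
\[K_w:=wJ_{x,y}=\{a\in G_{x,y}: a^w=a^{-1}\}.\]
\end{definition}

The next lemma is classical; compare \cite{Ben71} and \cite[Chapter~10]{BN94}.

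\begin{lemma}\label{lem.Sigma}
Let $x\ne y$ and $s\in I_x$.
\begin{enumerate}
\item The map $w\mapsto s^w$ is a bijection from $J_{x,y}$ to $I_y$, and $w\in d(\langle s,s^w\rangle)$.
\item For $w\in J_{x,y}$, the map $a\mapsto s^a$ is a bijection from $K_w$ to $I_x$. Thus $G_{x,y}$ is transitive on $I_x$, and no nontrivial element of $K_w$ centralizes an element of $I_x$.
\item $G_{x,y}$ is transitive on $J_{x,y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\in I_y$. Both $s$ and $t$ invert $d(st)$, so an involution of $d(st)$ would commute with both and would fix $x$ and $y$. Hence $d(st)$ has no involutions, and it contains an element $a$ with $a^2=st$. Then $w_0:=sa$ is an involution with $s^{w_0}=t$, so $w_0\in J_{x,y}$. Suppose that $w\in J_{x,y}$ also satisfies $s^w=t$. Then $w_0w$ centralizes $s$ and $t$, and hence $w_0$. Thus $(w_0w)^2=1$, and since $w_0w\in G_{x,y}$, we have $w=w_0$.

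The second point is the first one applied to $s^w\in I_y$. For the third, if $w,w'\in J_{x,y}$, then $d(ww')\le G_{x,y}$ has no involutions, and a square root of $ww'$ in this group conjugates $w$ to $w'$.
\end{proof}

The covariant map in the following proof is taken from \cite{BBC07}.

\begin{lemma}\label{lem.Connected}
The centralizer of each involution is connected.
\end{lemma}
\begin{proof}
Let $s\in I_x$. For $g\notin G_x$, let $w_g$ be the element of $J_{x,x^g}$ with $s^{w_g}=s^g$, and set $\zeta(g):=gw_g\in C(s)$. This map is definable, and $\zeta(cg)=c\zeta(g)$ for $c\in C(s)$. The preimages of the cosets of $C^\circ(s)$ are therefore translates of one another, and they partition the generic set $G-G_x$. As $G$ is connected, there is only one coset.
\end{proof}

The next observation moves the action of a $\Sigma$-group into a point stabilizer. It is the main tool for Theorem~A.2.

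\begin{lemma}\label{lem.Transfer}
Let $y\ne z$, and let $C\le G$ be a definable subgroup that is normalized but not centralized by some $w\in J_{y,z}$. If $z=y^b$ for some $b$ centralizing $C$, then an involution of $G_y$ normalizes $C$.
\end{lemma}
\begin{proof}
The element $bw$ fixes $y$ and acts on $C$ as $w$ does. Hence $N_{G_y}(C)/C_{G_y}(C)$ has an involution, and Fact~\ref{fact.Lift}(1) applies.
\end{proof}

\subsection{Critical actions}

\begin{definition}
We call $(X,G)$ \emph{critical} if the action is faithful, $G$ contains a four-group, and, for each $x\in X$, every proper definable connected subgroup of $G$ that is normalized by a four-subgroup of $G_x$ lies in $G_x$.
\end{definition}

\begin{lemma}\label{lem.Critical}
If $(X,G)$ is critical, then each $G_x$ contains a four-group, $G$ has no proper nontrivial definable normal subgroup, and $Z(G)=F(G)=1$.
\end{lemma}
\begin{proof}
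A four-group fixes the fixed point of any one of its involutions, which gives the first statement. The center of $G$ fixes every point, so it is trivial. If $H$ is a proper definable normal subgroup, then $H^\circ$ fixes every point by criticality. So $H$ is finite, hence central, hence trivial. Since $G$ is not nilpotent, $F(G)=1$.
\end{proof}

\section{Theorem A.1}\label{sec.Aone}
We begin with the case of commuting involutions. No solvability is needed here.

\begin{thmAone}
If $(X,G)$ is critical, then the involutions of a point stabilizer do not all commute.
\end{thmAone}

\begin{setup}
Assume, for a contradiction, that $(X,G)$ is critical and that the elements of $I_x$ commute. Set $V_x:=I_x\cup\{1\}$ and $n:=|I_x|$.
\end{setup}

As $G$ has odd type, $V_x$ is a finite elementary abelian group, so $n$ is odd, and $n\ge3$. The group $G_x^\circ$ centralizes $V_x$. Hence Lemma~\ref{lem.Connected} gives $C(s)=G_x^\circ$ for every $s\in I_x$, and Lemma~\ref{lem.Sigma}(2) gives $|G_x:G_x^\circ|=n$.

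\subsection{Structure of point stabilizers}
The quotient $G_x/G_x^\circ$ plays the role of the Weyl group. We show that it appears in every $\Sigma$-group.

\begin{proposition}\label{prop.Weyl}
If $x\ne y$, then $G_x=G_x^\circ\rtimes G_{x,y}$, and every $w\in J_{x,y}$ inverts $G_{x,y}$.
\end{proposition}

\begin{lemma}\label{lem.TI}
If $x\ne y$, then $G_x^\circ\cap G_y^\circ=1$.
\end{lemma}
\begin{proof}
For $a\ne1$, let $\Phi(a)$ be the set of points $z$ with $a\in G_z^\circ$. If $z\in\Phi(a)$, then $V_z\le C(a)$. Since $C(a)$ is proper, criticality gives $C^\circ(a)\le G_z$. If $z'$ is another point of $\Phi(a)$, then $C(a)$ contains $V_z$ and $V_{z'}$, so it contains $J_{z,z'}$ by Lemma~\ref{lem.Sigma}(1). Thus $\Phi(a)$ lies in a single orbit of $C(a)$ and is fixed pointwise by $C^\circ(a)$. It is therefore finite.

Suppose that $A:=(G_x^\circ\cap G_y^\circ)-\{1\}$ is nonempty. It is a normal subset of $G_{x,y}$ of full rank, whether or not $G_{x,y}$ is finite. If $a\in A^g$, then $x^g$ and $y^g$ lie in $\Phi(a)$, which leaves finitely many possibilities for the coset $G_{x,y}g$. By Lemma~\ref{lem.Count}, the elements with two fixed points form a generic set. This contradicts Lemma~\ref{lem.Fixed}(3).
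\end{proof}

\begin{lemma}\label{lem.Semiregular}
If $x\ne y$, then $G_x^\circ\cap G_y=1$.
\end{lemma}
\begin{proof}
Set $A:=G_x^\circ\cap G_y$, and let $w\in J_{x,y}$. The groups $A$ and $A^w$ are normal in $G_{x,y}$ and meet trivially by Lemma~\ref{lem.TI}, so they commute. Suppose that $1\ne a\in A$. Then $b:=aa^w$ and $c:=a^{-1}a^w$ are commuting nontrivial elements of $G_{x,y}$, with $b^w=b$ and $c^w=c^{-1}$.

Let $z$ be the fixed point of $w$. Then $b\in C(w)=G_z^\circ$, and Lemma~\ref{lem.TI} shows that $C(b)$ fixes $z$. Hence $c$ fixes $z$, and both $w$ and $wc$ lie in $I_z$. They commute, so $c$ is an involution of $G_{x,y}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Weyl}]
By Lemma~\ref{lem.Semiregular}, $G_{x,y}$ embeds in $G_x/G_x^\circ$, which has order $n$. By Lemma~\ref{lem.Sigma}(2), its subset $K_w$ already has $n$ elements.
\end{proof}

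\subsection{Assembling the proof}
It remains to see that the conjugates of a nontrivial coset of $G_x^\circ$ cover too much of $G$. Arguments of this kind go back to \cite{CJ04}.

\begin{proof}[Proof of Theorem~A.1]
Fix $x$, and let $\theta_x:G_x\to W:=G_x/G_x^\circ$ be the quotient map. By Proposition~\ref{prop.Weyl}, $W$ is abelian. So the rule $\theta_{x^g}(a^g):=\theta_x(a)$ unambiguously defines a homomorphism $\theta_y:G_y\to W$, with kernel $G_y^\circ$, for every $y\in X$. If $y\ne z$, $a\in G_{y,z}$, and $w\in J_{y,z}$, then
\[\theta_y(a)=\theta_z(a^w)=\theta_z(a)^{-1}.\]

Choose $\omega\ne1$ in $W$. Since $n$ is odd, $\omega\ne\omega^{-1}$, so the sets $\theta_y^{-1}(\omega)$ are pairwise disjoint. Their union is generic by Lemma~\ref{lem.Count}. But each of its elements lies in $G_y-G_y^\circ$ for some $y$, contrary to Lemma~\ref{lem.Fixed}(3).
\end{proof}

\section{Theorem A.2}\label{sec.Atwo}
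We turn to the second hypothesis of Theorem~A.

\begin{thmAtwo}
If $(X,G)$ is critical, then the $2$-elements of a point stabilizer generate a nonsolvable group.
\end{thmAtwo}

\begin{setup}
Let $(X,G)$ be critical, fix $x\in X$, and set $M:=G_x$. Assume, for a contradiction, that the $2$-elements of $M$ generate a solvable group. Let $T$ be a maximal $2$-torus of $M$, and set $N:=\langle d(T)^m:m\in M\rangle$ and $R:=N'$.
\end{setup}

The group $N$ is definable, connected, and normal in $M$. It lies in the definable hull of a solvable group, so it is solvable. By Lemma~\ref{lem.Fixed}(2), it contains $I_x$. Note also that, by Fact~\ref{fact.Lift}(1), the $2$-elements of any definable quotient of $M^\circ$ generate a solvable group.

The proof has three steps.
\begin{enumerate}
\item Choose a suitable abelian normal subgroup $Z$ of $M$ inside $R$.
\item Show that every set $K_w$ has a nontrivial element centralizing $Z$.
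\item Deduce that $Z$ consists of bounded left Engel elements of $G$.
\end{enumerate}

\subsection{Initial analysis}

\begin{lemma}\label{lem.R}
The following hold.
\begin{enumerate}
\item $I_x$ is infinite, and $R$ is a nontrivial connected nilpotent group without involutions.
\item $N=R\,d(T)$, and there is a finite $T_0\le T$ such that $\nu:=\sum_{t\in T_0}t$ annihilates $R/R'$.
\item $T$ acts nontrivially on each nontrivial definable $T$-invariant section of $R/R'$.
\item If $R$ is divisible, then it is torsion free.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~A.1, the elements of $I_x\subseteq N$ do not all commute. Hence $R\ne1$. Also $I_x$ is infinite, since otherwise the connected group $N$ would centralize it. By Fact~\ref{fact.Structure}, $R$ is nilpotent; write $R=B\Delta$ as in that fact. As $G$ has odd type, $B$ has odd exponent, so any involution of $R$ lies in $\Delta$ and is central in $R$. If there were one, then $I_x\subseteq Z(R)$ by the transitivity of $M$ on $I_x$. This proves the first point.

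Each $T^m$ is a maximal $2$-torus of $N$, so it is conjugate to $T$ in $N$. Thus $N$ is generated by the $N$-conjugates of $d(T)$, and $N=R\,d(T)$. The subgroup $[R,T]$ is normal in $N$, and the image of $d(T)$ in $N/[R,T]$ is central. This image is then the whole quotient, so $R=[R,T]$. The groups $[R,T_0]$, for finite $T_0\le T$, are definable and connected, so one of them equals $R$. The second point follows, since $\nu(t-1)=0$ for $t\in T_0$.

A definable section of $R/R'$ that is centralized by $T$ is now annihilated by $|T_0|$. It has no involutions by Fact~\ref{fact.Lift}(1), so it is trivial. This is the third point.

Finally, suppose that $R$ is divisible. For each $m$, the $m$-torsion of $R/R'$ is finite, hence centralized by $d(T)$, hence trivial. By Fact~\ref{fact.Structure}(2), $R'$ is torsion free as well.
\end{proof}

\subsection{An abelian normal subgroup}
The choice of $Z$ depends on whether $R$ is divisible. In both cases $Z$ will be $M$-minimal, so it is connected and is a finite sum of $M^\circ$-minimal subgroups.

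\begin{lemma}\label{lem.Zp}
If $R$ is not divisible, then it has an $M$-minimal abelian subgroup $Z$ such that $M^\circ/C_{M^\circ}(Z)$ embeds definably in a finite product of multiplicative groups of fields of positive characteristic.
\end{lemma}
\begin{proof}
Write $R=B\Delta$ as before, and let $P$ be a nontrivial primary component of $B$, say for the prime $p$. It is connected and normal in $M$. Since $R'=B'\Delta'$ with $\Delta'$ torsion free, we have $P\cap R'=P'$. Thus $P/P'$ embeds in $R/R'$.

Let $A$ be an $M^\circ$-minimal section of $P/P'$. The group $N$ acts on $A$ through the connected abelian group $N/R$, and it acts nontrivially by Lemma~\ref{lem.R}(3). By Fact~\ref{fact.Linearize}(1), $M^\circ/C_{M^\circ}(A)$ is linear over a field of characteristic $p$. It is solvable by Lemma~\ref{lem.Linear}, and hence abelian by Fact~\ref{fact.Linearize}(2).

It follows that $L:=(M^\circ)'$ acts nilpotently on $P/P'$. The last nontrivial term $Q$ of the lower central series of $P$ is an equivariant image of a tensor power of $P/P'$, so $L$ acts nilpotently on $Q$. The last nontrivial group in the sequence $Q$, $[Q,L]$, $[Q,L,L],\dots$ is connected, abelian, normal in $M$, and centralized by $L$. Let $Z$ be an $M$-minimal subgroup of it. By Fact~\ref{fact.Linearize}(2), $M^\circ$ acts on each $M^\circ$-minimal subgroup of $Z$ either trivially or through the multiplicative group of a field of characteristic $p$.
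\end{proof}

In a torsion-free nilpotent group of finite Morley rank, every definable subgroup is connected and uniquely divisible. Such a group has a definable subnormal series whose factors are nontrivial and have no proper nontrivial definable subgroups. We call these its \emph{composition factors}. By the Jordan--H\"older argument they are unique up to definable isomorphism, and they include the composition factors of every definable section. We call the group \emph{$r$-homogeneous} if all of them have rank $r$. The next lemma is close to Fr\'econ's results on homogeneity \cite{Fre06}; we give a direct proof.

\begin{lemma}\label{lem.Zzero}
Suppose that $R$ is torsion free, and let $\rho$ be the least rank of a composition factor of $R$. Then $R$ has an $M$-minimal abelian subgroup $Z$ that is $\rho$-homogeneous.
\end{lemma}
\begin{proof}
By the Mal'cev correspondence, $R$ carries the structure of a nilpotent Lie algebra $\lie$ over $\mathbb{Q}$. The operations are given by words with rational exponents, so they are definable and $M$-invariant. Moreover, $R$ and $\lie$ have the same center and the same lower central factors, and hence the same composition factors.

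Let $A$ be the kernel of $\nu$ on $\lie$. It is $d(T)$-invariant, and $\lie=A\oplus\nu(\lie)$. By Lemma~\ref{lem.R}(2), $\nu(\lie)\le[\lie,\lie]$, so $A$ generates $\lie$.

We claim that $A$ is a sum of homogeneous subgroups. Take a series for $A$ with $d(T)$-minimal factors. Each factor is annihilated by $\nu$, so $d(T)$ acts nontrivially on it. By Fact~\ref{fact.Linearize}(2), its annihilator in the commutative ring $\mathbb{Z}[d(T)]$ is a maximal ideal, and the factor is the additive group of the residue field. By Fact~\ref{fact.Fields}(1), it is a composition factor. If two factors have the same annihilator, then the induced isomorphism between the two fields is definable, since their elements are bounded sums of images of elements of $d(T)$. So these factors have the same rank. Now $A$ is annihilated by a product of maximal ideals. By the Chinese remainder theorem, it is a direct sum of definable subgroups, each annihilated by a power of a single maximal ideal. These summands are homogeneous, as claimed.

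Sums and definable homomorphic images of $r$-homogeneous abelian groups are $r$-homogeneous. Hence $\lie$ has a largest definable $r$-homogeneous additive subgroup $\lie_r$, and this is an $M$-invariant ideal. The sum of the $\lie_r$ contains $A$, so it equals $\lie$. Therefore $\lie_\rho\ne0$. This ideal meets the center of $\lie$ nontrivially, and we take for $Z$ an $M$-minimal subgroup of the intersection.
\end{proof}

\subsection{The action of the $\Sigma$-groups}
By Lemma~\ref{lem.R}(4), one of Lemmas~\ref{lem.Zp} and~\ref{lem.Zzero} applies. Fix the resulting group $Z$. For $g\in G$ set $Z_{x^g}:=Z^g$, and for $y\ne z$ set
\[C_{y,z}:=C(Z_y)\cap C(Z_z).\]
This group is normalized by $\Sigma(y,z)$. The following resembles the faithfulness of the $\Sigma$-groups in \cite{AW18}.

\begin{proposition}\label{prop.Faithful}
If $y\ne z$, then no element of $J_{y,z}$ centralizes $C_{y,z}$.
\end{proposition}

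For the torsion-free case we need a fixed point lemma.

\begin{lemma}\label{lem.Coprime}
Suppose that $R$ is torsion free. Let $Y\le M^\circ$ be a definable abelian group with no nontrivial definable homomorphism to a definable section of $R$. Then $Y$ centralizes an element of $I_x$.
\end{lemma}
\begin{proof}
Let $s\in T$ be an involution. The decent torus $N/R$ has finitely many involutions, so $M^\circ$ centralizes $s$ modulo $R$. Refine the lower central series of $R$ to a definable series $1=R_0<\dots<R_m=R$ that is invariant under $Y$ and $s$, and whose factors have no proper nontrivial definable subgroup invariant under both. Since $R$ centralizes each factor, the actions of $Y$ and $s$ on it commute. In particular, $s$ centralizes or inverts each factor.

We find, by descending induction, an $R$-conjugate $s_i$ of $s$ such that $Y$ normalizes $R_i\langle s_i\rangle$. Take $s_m:=s$. Given $s_i$, work modulo $R_{i-1}$, and set $A:=R_i/R_{i-1}$. It suffices to show that $Y$ centralizes an $A$-conjugate of $s_i$.

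If $s_i$ centralizes $A$, then it is the only involution of $A\langle s_i\rangle$, and we are done. Otherwise $s_i$ inverts $A$, and the coset $As_i$ consists of the $A$-conjugates of $s_i$. For $u\in Y$, write $s_i^u=c(u)s_i$ with $c(u)\in A$. If $Y$ centralizes $A$, then $c$ is a definable homomorphism, so it is trivial. If some $u\in Y$ acts nontrivially on $A$, then $u-1$ is bijective on $A$, because its kernel and image are invariant under $Y$ and $s$. In that case $u$ centralizes exactly one element of $As_i$, and the abelian group $Y$ centralizes this element.

At the end of the induction, $Y$ centralizes $s_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Faithful}]
By transitivity we may consider a pair $x,y$ and an involution $w\in J_{x,y}$. An element of $K_w$ that centralizes $Z$ also centralizes $Z^w=Z_y$. If it is nontrivial, then $w$ does not centralize it, as $G_{x,y}$ has no involutions. So we assume that
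\begin{equation}\label{eq.Free}
K_w\cap C(Z)=1,
\end{equation}
and seek a contradiction.

Set $D:=(G_{x,y})^\circ$. By Lemmas~\ref{lem.R}(1) and~\ref{lem.Sigma}, $J_{x,y}$ is an infinite conjugacy class under $G_{x,y}$. Hence $H:=[D,w]$ is a nontrivial connected group. It is generated by the commutators $[a,w]$ with $a\in D$, all of which lie in $K_w$.

First suppose that $R$ is not divisible. The group $C:=D\cap C_{x,y}$ is normalized by $D$ and $w$. For $c\in C$ we have $[c,w]\in K_w\cap C$, so $w$ centralizes $C$ by \eqref{eq.Free}. The $D$-conjugates of $w$ then centralize $C$ too, and so does $H$. Thus $H\cap C\le Z(H)$. By Lemma~\ref{lem.Zp}, applied at $x$ and at $y$, and Fact~\ref{fact.Fields}(2), the quotient $H/(H\cap C)$ is a decent torus. In particular, $H$ is nilpotent of class at most $2$.

Let $a\in H$ have finite order $m$ modulo $H\cap C$. Any $b\in H$ is congruent modulo $H\cap C$ to some $h^m$ with $h\in H$, and then $[a,b]=[a,h]^m=[a^m,h]=1$. So $Z(H)/(H\cap C)$ contains all the torsion of $H/(H\cap C)$, and $H$ is abelian. It follows that $H\subseteq K_w$. By \eqref{eq.Free}, $H\cap C=1$, so $H$ is itself a decent torus. It lies in a maximal decent torus of $M^\circ$, and by Fact~\ref{fact.Tori}(1) that torus contains an involution. This contradicts Lemma~\ref{lem.Sigma}(2).

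Now suppose that $R$ is torsion free. Choose $a\ne1$ in $K_w\cap D$, and let $Y$ be a minimal nontrivial definable subgroup of $d(a)$. Then $Y\subseteq K_w\cap M^\circ$. By Lemma~\ref{lem.Sigma}(2), it is enough to show that $Y$ satisfies the hypothesis of Lemma~\ref{lem.Coprime}. This is clear if $Y$ is finite, so assume that $Y$ is infinite, and hence torsion free.

By \eqref{eq.Free}, $Y$ acts nontrivially on some $M^\circ$-minimal subgroup $A$ of $Z$. By Fact~\ref{fact.Linearize}(1), $M^\circ$ acts linearly and irreducibly on $A$ over a definable field $k$ of characteristic $0$. Since $k^+$ is a composition factor of $Z$, we have $\rk k=\rho$. The image of $Y$ can be put in triangular form, and it is not unipotent, by Lemma~\ref{lem.Linear}. Some diagonal entry therefore gives a nontrivial definable homomorphism $Y\to k^\times$. It is injective by the minimality of $Y$, and it is not surjective because $k^\times$ has torsion. As $k^\times$ is connected, $\rk Y<\rho$. Every nontrivial definable section of $R$ has rank at least $\rho$, so Lemma~\ref{lem.Coprime} applies.
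\end{proof}

\subsection{Assembling the proof}
We now show that the groups $C_{y,z}$ grow when one point is moved by the abelian group attached to the other.

\begin{lemma}\label{lem.Growth}
Let $y\ne z$ and $b\in Z_z$. If $y^b\ne y$, then $C_{y,z}$ is a proper subgroup of $C_{y,y^b}$.
\end{lemma}
\begin{proof}
The group $C:=C_{y,z}$ centralizes $b$ and $Z_y$, so $C\le C_{y,y^b}$. Suppose that equality holds. By Proposition~\ref{prop.Faithful}, an element of $J_{y,y^b}$ normalizes $C$ without centralizing it. In particular, $C\ne1$. By Lemma~\ref{lem.Transfer}, some element of $I_y$ normalizes $C$. But $G_{y,z}$ also normalizes $C$, and it is transitive on $I_y$. Hence $N(C)$ contains $I_y$, and with it a four-subgroup of $G_y$.

By Lemma~\ref{lem.Critical}, $C$ is a proper subgroup of $G$ and is not normal. Criticality now gives $N^\circ(C)\le G_y$. The connected group $Z_z$ centralizes $C$, so it fixes $y$, contrary to the choice of $b$.
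\end{proof}

\begin{proof}[Proof of Theorem~A.2]
The groups $C_{y,z}$ are uniformly definable. By stability, there is an $n$ such that a strictly increasing chain of them has at most $n$ terms.

Let $b\in Z$ and $g\in G$. Define $g_0:=g$ and $g_{i+1}:=[g_i,b]$, and set $x_i:=x^{g_i}$. Then $g_{i+1}=c_ib$, where $c_i:=(b^{-1})^{g_i}\in Z_{x_i}$. Suppose that $x_i$ and $x_{i+1}$ both differ from $x$. Since $b$ fixes $x$, we have $x^{c_i}\ne x$. As $b$ centralizes $C_{x,x^{c_i}}$, Lemma~\ref{lem.Growth} gives
\[C_{x,x_i}<C_{x,x^{c_i}}=(C_{x,x^{c_i}})^b=C_{x,x_{i+1}}.\]
Consequently $x_i=x$ for some $i\le n$. For this $i$ we have $g_{i+1}\in Z$, and so $g_{i+2}=1$.

Thus $g_{n+2}=1$ for every $g$, and $b$ is a bounded left Engel element of $G$. By Fact~\ref{fact.Engel}, $Z\le F(G)$. This contradicts Lemma~\ref{lem.Critical}.
\end{proof}

\section{Theorem A}\label{sec.A}
It remains to reduce to critical actions and to derive the corollaries.

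\begin{lemma}\label{lem.Reduction}
If Theorem~A is false, then it has a counterexample $(G,M)$ for which the action of $G$ on the cosets of $M$ is critical.
\end{lemma}
\begin{proof}
Take a counterexample with $\rk G$ minimal, and let $X$ be the coset space. The kernel $Q$ of the action has no involutions. By Fact~\ref{fact.Lift}, $G/Q$ has odd type and its involutions are images of involutions of $G$. Hence $M/Q$ is strongly embedded in $G/Q$. Lifting $2$-elements shows that $M/Q$ satisfies whichever hypothesis of Theorem~A was assumed of $M$. Since $G/Q$ still contains a four-group, we may assume that $Q=1$.

Let $H$ be a proper definable connected subgroup normalized by a four-group $E\le G_x$, and suppose that $x^h\ne x$ for some $h\in H$. If $e$ and $f$ are involutions of $E$, then $e$ and $f^h$ fix different points. By Lemma~\ref{lem.Sigma}(1), they are conjugate in the definable group $HE$. As $HE/H$ is abelian, $ef\in H$. This holds for all $e$ and $f$, so $E\le H$.

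Now $H$ has odd type by Fact~\ref{fact.Lift}(3), and $H\cap G_x$ is a strongly embedded subgroup of $H$ that inherits the hypothesis on $M$. This contradicts the minimality of $\rk G$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
A counterexample as in Lemma~\ref{lem.Reduction} contradicts Theorem~A.1 under the first hypothesis, and Theorem~A.2 under the second.
\end{proof}

For Corollary~A we use the following results of Burdges and Cherlin, which are stated in the introduction to their paper. Here $\hat O(H)$ is the largest definable connected normal subgroup of $H$ without involutions.

\begin{fact}[\cite{BC08}]\label{fact.BC}
Let $G$ be a simple $L^*$-group of odd type.
\begin{enumerate}
\item If $M$ is strongly embedded in $G$, then either every definable connected simple section of $M$ has degenerate type, or $M^\circ/\hat O(M^\circ)$ is of the form $\ssl_2$.
\item Suppose that $G$ has $2$-rank at least $3$. Then its Pr\"ufer $2$-rank is at least $2$. If $E\le G$ is a four-group and $\langle C^\circ(e):1\ne e\in E\rangle$ is proper, then the normalizer of this subgroup is strongly embedded.
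\end{enumerate}
\end{fact}

\begin{proof}[Proof of Corollary~A]
Let $M$ be strongly embedded, and let $T$ be a maximal $2$-torus of $G$ that contains an involution of $M$. Then $T\le M^\circ$. If $M^\circ/\hat O(M^\circ)$ is of the form $\ssl_2$, then $T$ embeds in this quotient and has Pr\"ufer rank $1$.

Otherwise, by Fact~\ref{fact.BC}(1), each simple factor of the socle of $M^\circ/\sol(M^\circ)$ has degenerate type. By $\nta$, so does the group of automorphisms that $M^\circ$ induces on it. The divisible group $T$ therefore centralizes the socle, and $T\le\sol(M^\circ)$ by Fact~\ref{fact.Structure}(3). By Lemma~\ref{lem.Fixed}(2), every $2$-element of $M$ lies in an $M^\circ$-conjugate of $T$, and hence in $\sol(M^\circ)$. Theorem~A now gives the first point. The second follows from the first and Fact~\ref{fact.BC}(2).
\end{proof}

\begin{proof}[Proof of Corollary~B]
By the main theorem of \cite{BC22}, a simple $L^*$-group of odd type that satisfies $\nta$ and has Pr\"ufer $2$-rank at least $3$ is algebraic or has a strongly embedded subgroup. Corollary~A excludes the second possibility.
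\end{proof}

\end{document}
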